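\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Yt}{\widetilde{\mathcal Y}}
\newcommand{\U}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OFU}{\mathcal O_F^{\times,+}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\bs}{\bar{\mathfrak s}}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
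\newcommand{\HT}{\mathrm{HT}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Comparing overconvergent Hilbert modular forms via descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birkbeck, Heuer and Williams that identifies their perfectoid sheaves of overconvergent Hilbert modular forms, integrally and Hecke-equivariantly, with those of Andreatta, Iovita and Pilloni. It covers every totally real field, every prime, families of weights, and both geometric and arithmetic forms. The proof consists of one descent lemma, applied twice. We then show separately that the integral sheaves are invertible, mainly by using that a unit on a polydisc has constant absolute value.
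\end{abstract}

\maketitle

\section{Introduction}

A classical modular form can be read in two ways. It is a homogeneous function of an elliptic curve and a differential. It is also a function of an elliptic curve and a basis of its homology, which changes by $(cz+d)^k$ when the basis changes. To pass from the first reading to the second, one evaluates at the differential singled out by the basis. To go back, one chooses a basis and checks that the choice does not matter.

Both readings have $p$-adic versions over a totally real field $F$. For Andreatta, Iovita and Pilloni \cite{AIPa,AIPb}, an overconvergent form of weight $\kappa$ is a homogeneous function on a torsor $\FF_m$ of differentials on abelian varieties. For Birkbeck, Heuer and Williams \cite{BHW}, following Chojecki, Hansen and Johansson \cite{CHJ}, it is a function $f$ on a perfectoid Hilbert modular variety such that
\begin{equation}\label{eq:geo}
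\gamma^*f=\kappa^{-1}(c\fz+d)\,f
\end{equation}
for all $\gamma=\mat abcd$ in a level subgroup at $p$, where $\fz$ is the Hodge--Tate period. These are the \emph{geometric} forms. They belong to the subgroup $G^*$ of $G=\operatorname{Res}_{F/\Q}\GL_2$ on which the determinant is rational. The \emph{arithmetic} forms belong to $G$. Their weight includes a second character $w$, and their transformation law is
\begin{equation}\label{eq:arith}
\gamma^*f=\kappa^{-1}(c\fz+d)\,w(\det\gamma)\,f.
\end{equation}

In this article we show that the classical argument also proves the main theorem of \cite{BHW} (Theorem 1.5 there, made precise in Theorems 7.14 and 9.12 and Proposition 10.8). The sheaves in its statement, the radius $\epsilon_\kappa$, the canonical differential $\bs$ and the Weil pairing function $\ee$ are all recalled below.

\begin{thm}\label{thm:main}
Let $\kappa$ be a bounded smooth weight for $G^*$, respectively $G$, and let $n\in\Z_{\geq0}\cup\{\infty\}$. Let $0\leq\epsilon\leq\epsilon_\kappa$, or more generally let $\epsilon$ be admissible for $\kappa$ (Defn.~\ref{d:adm}). Then there are natural Hecke-equivariant isomorphisms of $\OO^+$-modules
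\[
\omega^{\kappa,+}_{\AIP,n}\iso\omega^{\kappa,+}_{n},\quad h\mapsto h(\bs),
\qquad\text{respectively}\qquad
\omega^{\kappa,+}_{G,\AIP,n}\iso\omega^{\kappa,+}_{G,n},\quad h\mapsto w(\ee)\,h(\bs).
\]
\end{thm}

It is also stated in \cite{BHW} that the integral sheaves are invertible. There this is imported from \cite[Prop.~4.3]{AIPb}. We give a direct proof.

\begin{thm}\label{thm:inv}
For $0\leq\epsilon\leq\epsilon_\kappa$, the $\OO^+$-module $\omega_n^{\kappa,+}$ is invertible in the analytic topology. So is $\omega_{G,n}^{\kappa,+}$, if the group $\Delta$ of \S\ref{s:var} acts freely on a projective toroidal compactification over $\Z_p$.
\end{thm}

Freeness of the action of $\Delta$ is used throughout \cite[\S8]{BHW}, with reference to \cite[Lem.~8.1]{AIPb}. We make it a hypothesis because for special tame levels it fails, and then so can invertibility (Rem.~\ref{r:ex}). Theorem~\ref{thm:main} does not need it.

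\subsection{What is new}
The isomorphisms are those of \cite{BHW}, but three parts of the original proof are no longer needed.
\begin{itemize}
\item In \cite{BHW}, bijectivity is checked on local generators of $\omega^{\kappa,+}_{\AIP}$, which come from trace estimates in the Igusa tower. Here it is the sheaf axiom.
\item We need no estimate for the image of the period map (\S5.3 \emph{op.\ cit.}). The function $c\fz+d$ is the ratio of two sections of $\FF_m$, so it lies in the structure group, where $\kappa$ is defined.
\item To pass from $G^*$ to $G$, \S\S8--9 \emph{op.\ cit.}\ determine the connected components and Galois groups of several towers and compare four sheaves. We use only that the fibres of one map are orbits under global units.
\end{itemize}
For Theorem~\ref{thm:inv}, the new point is that integral invertibility spreads from the centre of a polydisc in weight space to the whole polydisc. On the component of the trivial weight, this leaves nothing to estimate.

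From the theory of Hilbert modular forms, the proof of Theorem~\ref{thm:main} quotes only the constructions needed to state it. These are collected in \S\ref{s:setup}. The proof occupies \S\S\ref{s:geo}--\ref{s:hecke}, and Theorem~\ref{thm:inv} is proved in \S\ref{s:inv}.

\subsection{Relation to earlier work}
The idea of comparing the two theories through the canonical differential is due to \cite{CHJ}. From \cite{BHW} we take three further ideas, for which we include proofs: this differential maps the anticanonical tower into $\FF_m$; the Weil pairing supplies the twist needed for $G$; and Hecke equivariance comes from functoriality of the Hodge--Tate map.

Describing overconvergent sheaves by a reduction of structure group that is trivialised at infinite level is by now familiar. See Howe \cite{Howe}, Boxer--Pilloni \cite{BP} and Rodr\'iguez Camargo \cite{RC}, who obtain the reduction from the flag variety. The dictionary between cocycles and $v$-line bundles is in Heuer \cite[\S2]{Heuer}. Our \S\ref{s:geo} applies this point of view to $\FF_m$ itself. Comparison theorems for Siegel and unitary groups are due to Diao--Rosso--Wu \cite{DRW} and Zhao \cite{Zhao}. The polydisc argument of \S\ref{s:inv} is related in spirit to the criteria of \cite[\S3]{Heuer} for the sheaves with $p$ inverted, while Lemma~\ref{l:finite} is a pointwise form of the trace argument of \cite{AIPb,AIPc}.

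\subsection{Notation}
Let $p$ be any prime, let $g=[F:\Q]$, let $\mathfrak d$ be the different of $F$, and put $\OO_p=\OO_F\otimes\Z_p$ and $F_p=\OO_p[1/p]$. For each $\fp\mid p$ choose a generator $\varpi_\fp$ of $\fp\OO_p$, and put $\varpi_\fc=\prod_{\fp}\varpi_\fp^{v_\fp(\fc)}$ for a fractional ideal $\fc$.

All spaces live over a perfectoid field $L\supseteq\Q_p^{\mathrm{cyc}}$, and we regard them as diamonds. A \emph{geometric point} is a map from $\Spa(C,C^+)$, with $C$ complete and algebraically closed and $C^+$ an open bounded valuation subring. We use two general facts: $\OO$ and $\OO^+$ are $v$-sheaves, and a quasi-compact map that is surjective on points is a $v$-cover \cite[Thm.~8.7, Lem.~12.11]{Sch17}. As in the Hilbert case of \cite{BHW}, the modular varieties are not compactified.

\section{Hilbert modular varieties and the Andreatta--Iovita--Pilloni torsor}\label{s:setup}

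In this section we recall the objects to be compared, with the conventions of \cite{BHW}.

\subsection{Hilbert modular varieties at infinite level}\label{s:var}
Fix $N\geq4$ prime to $p$ and a fractional ideal $\fc$. Let $\X$ be the analytified moduli space of abelian varieties $A$ with real multiplication by $\OO_F$, a polarisation $\lambda:A\otimes\fc\iso A^\vee$ and a $\mu_N$-level structure. The space $\X_{\Gamma(p^\infty)}=\varprojlim_j\X_{\Gamma(p^j)}$ parametrises in addition an isomorphism $\alpha:\OO_p^2\iso T_pA^\vee$. It is a $\GL_2(\OO_p)$-torsor over $\X$, where $\gamma=\mat abcd$ sends $\alpha$ to $\alpha\circ\mat d{-b}{-c}a$. We write $e_1,e_2$ for the standard basis of $\OO_p^2$.

The $\OO_F$-linear Weil pairing, composed with $\lambda^{-1}$ in the first variable, identifies $\bigwedge^2T_pA^\vee$ with $\fc\mathfrak d^{-1}\otimes\Z_p(1)$. Fix a generator $\beta$ of $\mathfrak d^{-1}\otimes\Z_p(1)$, and write the image of $\alpha e_1\wedge\alpha e_2$ as $\ee\beta$. This defines a map $\ee:\X_{\Gamma(p^\infty)}\to\varpi_\fc\OO_p^\times$, and
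\begin{equation}\label{eq:weil}
\gamma^*\ee=\det(\gamma)\,\ee,\qquad \ee(A,x\lambda,\alpha)=x^{-1}\ee(A,\lambda,\alpha)\quad\text{for }x\in F^{\times,+}.
\end{equation}
The tower $\X_{\Gamma^*(p^\infty)}$ for $G^*$ is the locus where $\ee\in\varpi_\fc\Z_p^\times$.

Let $D_\infty\subseteq A[p^\infty]$ be the annihilator of $\OO_p\alpha e_1$ under the Weil pairing. For $1\leq n\leq\infty$, the space $\X_{\Gamma_0(p^n)}$ remembers only $D=D_\infty[p^n]$. Over it, $\X_{\Gamma(p^\infty)}$ is a torsor under the group $\Gamma_0(p^n)$ of matrices that are upper triangular modulo $p^n$, and $\X_{\Gamma^*(p^\infty)}$ is a torsor under $\Gamma_0^*(p^n)=\Gamma_0(p^n)\cap G^*(\Z_p)$.

The totally positive units $\OFU$ act by scaling $\lambda$. This commutes with $\GL_2(\OO_p)$. At each finite level the action factors through a finite group, which for $\X$ is $\Delta=\OFU/\{u^2:u\in\OO_F^\times,\ u\equiv1\bmod N\}$. The varieties $\X_G$, $\X_{G,\Gamma_0(p^j)}$ and $\X_{G,\Gamma(p^j)}$ for $G$ are the quotients by these finite groups, and their versions at infinite level are the limits over $j$.

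The Hodge--Tate map $\HT:T_pA^\vee\to\omega_A$ is an $\OO_p$-linear map of $v$-sheaves on $\X$, and $\HT\circ\varphi^\vee=\varphi^*\circ\HT$ for every isogeny $\varphi$; see \cite[\S III.3]{Sch15} and \cite[\S2]{CS}. At a geometric point it is given as follows. The variety $A$ has a semi-abelian model over $C^+$, with invariant differentials $\omega_A^+$. An element $x\in T_pA^\vee$ is a character $A[p^\infty]\to\mu_{p^\infty}$. By Cartier duality it extends uniquely to each finite flat $p$-power torsion subgroup $H$ of the model, and
\begin{equation}\label{eq:HT}
\HT(x)\in\omega_A^+\ \text{ is the element whose image in every }\omega_H\text{ is }x^*(dT/T).
\end{equation}

\subsection{The anticanonical locus}
Let $\X(\epsilon)\subseteq\X$ be the locus where the Hodge ideal $\Hdg$, generated by $p$ and a lift of the Hasse invariant, contains $p^\epsilon$. For $\epsilon\leq p^{-m-1}$ the semi-abelian model has canonical subgroups $H_1\subseteq\dots\subseteq H_m$. They are finite flat, and $H_j(C)\cong\OO_F/p^j$ \cite[Cor.~A.2]{AIPc}, \cite[\S3]{AIPb}.

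For $\epsilon\leq p^{-2}$, the notation $(\epsilon)_a$ indicates the \emph{anticanonical} locus over $\X(\epsilon)$, where $D\cap H_1=0$. The anticanonical loci at infinite level are perfectoid (\cite{Sch15,Shen}; see also \cite{BHW}). This serves only to interpret our functions as functions on adic spaces. For finite $n$, the map $(A,D)\mapsto A/D$ is the Atkin--Lehner isomorphism
\begin{equation}\label{eq:AL}
\X_{\Gamma_0(p^n)}(\epsilon)_a\iso\X(p^{-n}\epsilon),\qquad\text{and}\qquad H_n(A/D)=A[p^n]/D;
\end{equation}
see \cite{Far11} and \cite[\S III.2]{Sch15}. Here $A/D$ carries the polarisation that pulls back to $p^n\lambda$.

\subsection{The torsor}\label{s:torsor}
We recall the construction of \cite[\S4.1]{AIPb}, in the analytic form used in \cite[\S7.1]{BHW}. Let $m\geq2$ and $\epsilon\leq p^{-m-1}$, and put
\[
J=p^m\Hdg^{-(p^m-1)/(p-1)},\qquad I=p^m\Hdg^{-p^m/(p-1)}.
\]
The Igusa cover of $\X(\epsilon)$ parametrises generators $P$ of the $\OO_F$-module $H_m^\vee$. Call $\eta\in\omega_A^+$ a \emph{lift of $P$} if its image in $\omega_{H_m}$ is $P^*(dT/T)$. Any two lifts differ by an element of $J\omega_A^+$. By \cite[Prop.~4.1]{AIPb}, the $\OO_F\otimes\OO^+$-module $\omega^{\mathrm{int}}$ generated by the lifts and $J\omega_A^+$ is locally free of rank one and contains $\Hdg^{1/(p-1)}\omega_A^+$. The lifts are generators of it, and they are all congruent modulo $I\omega^{\mathrm{int}}$.

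The space $\FF_m\to\X(\epsilon)$ parametrises pairs $(P,\eta)$ with $\eta$ in this congruence class. It has sections locally in the analytic topology of the Igusa cover. Via $\eta$ it is an open subspace of the space of $\OO_F\otimes\OO$-bases of $\omega_A$, and it is an \'etale torsor over $\X(\epsilon)$ under
\[
B_m=\OO_p^\times\big(1+I(\OO_F\otimes\OO^+)\big).
\]
By definition, \emph{every lift of a generator of $H_m^\vee$ lies in $\FF_m$}.

\subsection{Weights}
Let $\U$ be a smooth rigid space over a perfectoid extension of $L$. Enlarging $L$, we assume that this extension is $L$. A \emph{bounded smooth weight} for $G^*$ is a continuous character $\kappa:\OO_p^\times\to\OO^+(\U)^\times$ such that the image of $\U$ in weight space lies in an affinoid. For $G$ it is a pair of such characters $w$ of $\OO_p^\times$ and $t$ of $\Z_p^\times$, and one puts $\kappa=w^2\cdot(t^{-1}\circ N_{F/\Q})$.

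Let $r=3$ if $p>2$ and $r=5$ if $p=2$. The radius of \cite[Defn.~7.7]{BHW} is
\[
\epsilon_\kappa=\tau/p^{r+1},\qquad\text{where}\quad|p|^\tau=\max\Big(|p|,\sup_{\OO_p^\times\times\U}|\kappa-1|\Big).
\]

\begin{defn}\label{d:adm}
Let $\TT_j$ be the rigid group $\OO_p^\times(1+p^j(\OO_F\otimes\OO^+))$. We call $\epsilon$ \emph{admissible} for $\kappa$ if, for some $m\geq2$, we have $\epsilon\leq p^{-m-1}$ and $\kappa$ extends to an analytic character of $\TT_{m-1}$ over $\U$ with values in $(\OO^+)^\times$.
\end{defn}

The extension is unique, as $\OO_p^\times$ is Zariski dense in $\TT_{m-1}$. It is defined on $B_m$, as $I\subseteq(p^{m-1})$.

\begin{lem}\label{l:adm}
If $|\kappa-1|\leq|p|^{1/p^k}$ on $1+2p\OO_p$ for an integer $k\geq0$, then every $\epsilon\leq p^{-k-r}$ is admissible, with $m=k+r-1$. In particular, every $\epsilon\leq\epsilon_\kappa$ is admissible.
\end{lem}
\begin{proof}
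The group $1+p^{m-1}\OO_p$ consists of the $p^k$-th powers in $1+2p\OO_p$ if $p>2$, and of the $2^{k+1}$-th powers if $p=2$. For $|y|\leq1$ we have
\begin{equation}\label{eq:power}
|y^p-1|\leq\max\big(|p|\,|y-1|,\ |y-1|^p\big),
\end{equation}
so $|\kappa-1|\leq|2p|$ on this group. Hence $z\mapsto\log\kappa(\exp(p^{m-1}z))$ is a $\Z_p$-linear map $\OO_p\to2p\OO^+(\U)$. Extending it $\OO^+$-linearly and exponentiating extends $\kappa$ to $\TT_{m-1}$.

If $\tau>0$, take the least $k\geq0$ with $p^{-k}\leq\tau$; then $\epsilon_\kappa\leq p^{-k-r}$. If $\tau=0$, then $\epsilon_\kappa=0$, and some $k$ satisfies the hypothesis because $\kappa$ is bounded.
\end{proof}

From now on, $\epsilon$ and $m$ are as in Defn.~\ref{d:adm}. For a diamond $S$ over $\X(\epsilon)\times\U$, put
\[
\LL^\kappa(S)=\big\{h\in\OO^+(\FF_m\times_{\X(\epsilon)}S)\ \big|\ h(b\eta)=\kappa^{-1}(b)h(\eta)\text{ for }b\in B_m\big\}.
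\]
This is a $v$-sheaf. Since $\FF_m$ is a torsor, any section $\eta$ of it over $S$ gives an isomorphism
\begin{equation}\label{eq:ev}
\LL^\kappa|_S\iso\OO^+|_S,\qquad h\mapsto h(\eta).
\end{equation}
If $m+1$ is also allowed, then $\FF_{m+1}\subseteq\FF_m$, and \eqref{eq:ev} shows that restriction identifies the two sheaves. So $\LL^\kappa$ does not depend on $m$, and it agrees with the sheaf glued in \cite{AIPb,BHW} from different values of $m$ on different parts of $\U$.

\begin{defn}\label{d:Y}
For $1\leq n\leq\infty$, let $\Y_n=\X_{\Gamma_0(p^n)}(\epsilon)_a\times\U$. Let $\Y_0=\X_{\Gamma_0(p)}(p\epsilon)_a\times\U$, which we identify with $\X(\epsilon)\times\U$ by \eqref{eq:AL}. Write $\Yt_n$ and $\Yt_n^*$ for the pullbacks to $\Y_n$ of the torsors $\X_{\Gamma(p^\infty)}$ and $\X_{\Gamma^*(p^\infty)}$, and $\Gamma_n$ and $\Gamma_n^*$ for their groups.

Over $\Y_n$, let $\psi:A\to\bar A$ be the quotient by $D$ if $n<\infty$, and the identity if $n=\infty$. Then $\bar A$ defines a map $\Y_n\to\X(\epsilon)\times\U$. The sheaf $\omega^{\kappa,+}_{\AIP,n}$ is the pullback of $\LL^\kappa$ along this map, that is, $V\mapsto\LL^\kappa(V)$ for open $V\subseteq\Y_n$.
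\end{defn}

For $n<\infty$ the map is an open immersion. For $n=\infty$ one could also form the pullback as an $\OO^+$-module in the analytic topology. For $\epsilon\leq\epsilon_\kappa$ this gives the same sheaf, by \S\ref{s:inv}.

\section{Geometric Hilbert modular forms}\label{s:geo}

In this section we construct the isomorphism for $G^*$. Hecke operators are left to \S\ref{s:hecke}.

\subsection{Descent}

\begin{lem}\label{l:descent}
Let $q:\widetilde V\to V$ be a quasi-compact, quasi-separated map of diamonds. Suppose that a profinite group $\Gamma$ acts on $\widetilde V$ over $V$, and that the fibre over each geometric point is a single orbit. Let $\Gamma'\subseteq\Gamma$ be a dense subgroup, and let $\LL$ be a $v$-sheaf on $V$ that is locally isomorphic to $\OO^+$ or $\OO$. Then $\LL(V)=\LL(\widetilde V)^{\Gamma'}$.
\end{lem}
\begin{proof}
Both $q$ and $\Gamma\times\widetilde V\to\widetilde V\times_V\widetilde V$ are quasi-compact and surjective on points, so they are $v$-covers. Hence $\LL(V)$ is the equaliser of $\LL(\widetilde V)\rightrightarrows\LL(\Gamma\times\widetilde V)$. Equality in the target can be tested on spaces $\Gamma\times S$, where $S\to\widetilde V$ is affinoid perfectoid and trivialises $\LL$. There a section is a continuous map $\Gamma\to\OO(S)$, so it is determined by its values on $\Gamma'$.
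\end{proof}

A standard consequence is that the $v$-topology introduces no new functions on the spaces we use.

\begin{lem}\label{l:functions}
Let $Z$ be a smooth rigid space, or the product of one with a perfectoid space. On open subsets of $Z$, the $v$-sheaves $\OO$ and $\OO^+$ agree with the structure sheaves of the adic space.
\end{lem}
\begin{proof}
The space $Z$ has a basis of affinoids $V$ obtained by rational localisations and finite \'etale maps from some $S\times\Spa L\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$, with $S$ affinoid perfectoid. Adjoining all $p$-power roots of the $T_i$ gives an affinoid perfectoid $\Z_p^d$-torsor $\widetilde V\to V$. Its ring of functions is the completed direct sum of the $\OO(V)T^i$ for $i\in(\Z[1/p]\cap[0,1))^d$, so the invariants are $\OO(V)$. Now apply Lemma~\ref{l:descent}. The condition $|f|\leq1$ can be checked on $\widetilde V$.
\end{proof}

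\subsection{The canonical differential}
Put $\fs=\HT(\alpha e_1)$, a section of $\omega_A$ over $\Yt_n$. In characteristic zero, $\psi^*:\omega_{\bar A}\to\omega_A$ is an isomorphism, so we can define $\bs\in\omega_{\bar A}$ by $\psi^*\bs=\fs$.

\begin{prop}\label{p:section}
The differential $\bs$ is a section of $\FF_m$ over $\Yt_n$.
\end{prop}
\begin{proof}
As $\FF_m$ is open in the total space of $\omega$, we can check this at a geometric point. The character $\alpha e_1$ of $A[p^\infty]$ kills $\ker\psi$, so it equals $\psi^\vee x$ for some $x\in T_p\bar A^\vee$. Then $\bs=\HT(x)$.

The annihilator of $\OO_px$ is $D_\infty/\ker\psi$. It meets $H_1(\bar A)$ trivially: for $n=\infty$ this is the anticanonical condition, and for $n<\infty$ it follows from \eqref{eq:AL}. Therefore it meets $H_m(\bar A)$ trivially, which means that $x$ restricts to a generator of $H_m(\bar A)^\vee$. By \eqref{eq:HT}, $\HT(x)$ is a lift of this generator, so it lies in $\FF_m$.
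\end{proof}

In particular, $\fs$ is a basis of $\omega_A$ over $\OO_F\otimes\OO$, so $\HT(\alpha e_2)=-\fz\fs$ for a unique $\fz\in\OO_F\otimes\OO(\Yt_n)$. The kernel of $\HT\circ\alpha$ is the line $(\fz:1)$. Thus $\fz$ is the coordinate of the Hodge--Tate period map used in \cite{BHW}. For $\gamma\in\Gamma_n$ we have $\gamma^*\fs=\HT(\alpha(de_1-ce_2))=(c\fz+d)\fs$. Since $\psi$ is defined over $\Y_n$, it follows that
\begin{equation}\label{eq:cocycle}
\gamma^*\bs=(c\fz+d)\,\bs.
\end{equation}
Both $\bs$ and $\gamma^*\bs$ are sections of $\FF_m$. Hence $c\fz+d$ lies in $B_m$, and $\kappa(c\fz+d)$ is a well-defined unit of $\OO^+(\Yt_n)$.

\subsection{The comparison isomorphism}

\begin{defn}[{\cite[\S6.2]{BHW}}]
The sections of $\omega_n^{\kappa,+}$ over an open $V\subseteq\Y_n$ are the functions $f\in\OO^+(V\times_{\Y_n}\Yt_n^*)$ that satisfy \eqref{eq:geo} for all $\gamma\in\Gamma_n^*$.
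\end{defn}

\begin{thm}\label{thm:geo}
Let $(\Yt,\Gamma)$ be either $(\Yt_n^*,\Gamma_n^*)$ or $(\Yt_n,\Gamma_n)$. Let $V$ be a diamond over $\Y_n$, and put $\widetilde V=V\times_{\Y_n}\Yt$. Then $h\mapsto h(\bs)$ is an isomorphism
\[
\LL^\kappa(V)\iso\big\{f\in\OO^+(\widetilde V)\ \big|\ \gamma^*f=\kappa^{-1}(c\fz+d)f\text{ for all }\gamma\in\Gamma\big\}.
\]
In particular, $\omega^{\kappa,+}_{\AIP,n}\iso\omega_n^{\kappa,+}$.
\end{thm}
\begin{proof}
By Prop.~\ref{p:section} and \eqref{eq:ev}, the map $h\mapsto f=h(\bs)$ is an isomorphism $\LL^\kappa(\widetilde V)\iso\OO^+(\widetilde V)$. By \eqref{eq:cocycle},
\[
\gamma^*f=(\gamma^*h)(\gamma^*\bs)=\kappa^{-1}(c\fz+d)\cdot(\gamma^*h)(\bs).
\]
So $f$ satisfies the transformation law if and only if $h$ is $\Gamma$-invariant. By Lemma~\ref{l:descent}, $\LL^\kappa(\widetilde V)^\Gamma=\LL^\kappa(V)$.
\end{proof}

The map is $\OO^+$-linear, and it commutes with shrinking $\epsilon$ and with base change in $\U$. Inverting $p$ gives the comparison of the rational sheaves.

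\section{Arithmetic Hilbert modular forms}\label{s:arith}

Now let $(w,t)$ be a weight for $G$. Let $\Yt_{G,n}\to\Y_{G,n}$ be the analogue for $G$ of $\Yt_n\to\Y_n$, and let $\pi:\Y_n\to\Y_{G,n}$ be the projection. For an open $W\subseteq\Y_{G,n}$, write $V$, $\widetilde V$ and $\widetilde W$ for its preimages in $\Y_n$, $\Yt_n$ and $\Yt_{G,n}$.

The map $\widetilde V\to\widetilde W$ is a base change of the limit of the finite maps $\X_{\Gamma(p^j)}\to\X_{G,\Gamma(p^j)}$, whose geometric fibres are the orbits of $\OFU$. It is therefore quasi-compact and quasi-separated. By compactness, its geometric fibres are the orbits of the profinite completion of $\OFU$. Lemma~\ref{l:descent} gives
\begin{equation}\label{eq:quot}
\OO^+(\widetilde W)=\OO^+(\widetilde V)^{\OFU},
\end{equation}
and likewise for $\OO$. The Hodge--Tate map does not involve $\lambda$, so $\bs$ and $\fz$ are invariant under $\OFU$. In particular $\fz$ descends to $\Yt_{G,n}$, where it is the period coordinate for $G$.

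\begin{defn}
\leavevmode
\begin{enumerate}
\item As in \cite[\S9]{BHW}, $\omega_{G,n}^{\kappa,+}(W)$ consists of the $f\in\OO^+(\widetilde W)$ that satisfy \eqref{eq:arith} for all $\gamma\in\Gamma_n$. (The condition is indexed there by a quotient of $\Gamma_n$ through which it factors.)
\item As in \cite[\S8.2]{AIPb}, let $u\in\OFU$ act on $\pi_*\omega^{\kappa,+}_{\AIP,n}$ by $h\mapsto w(u)(u^{-1})^*h$. This action factors through $\Delta$, and $\omega^{\kappa,+}_{G,\AIP,n}$ is the sheaf of invariants. Its sections over $W$ are thus the $h\in\LL^\kappa(V)$ with $u^*h=w(u)h$ for all $u$.
\end{enumerate}
\end{defn}

Extend $w$ to $F_p^\times$ by setting $w(\varpi_\fp)=1$. Then $w(\ee)$ is a unit of $\OO^+(\Yt_n)$.

\begin{thm}\label{thm:arith}
The map $h\mapsto w(\ee)h(\bs)$ is an isomorphism $\omega^{\kappa,+}_{G,\AIP,n}\iso\omega_{G,n}^{\kappa,+}$.
\end{thm}
\begin{proof}
By \eqref{eq:weil} we have $\gamma^*w(\ee)=w(\det\gamma)w(\ee)$. So by Theorem~\ref{thm:geo} for $\Yt_n$, the map $h\mapsto f=w(\ee)h(\bs)$ identifies $\LL^\kappa(V)$ with the functions in $\OO^+(\widetilde V)$ that satisfy \eqref{eq:arith}. For $u\in\OFU$, the second formula of \eqref{eq:weil} gives
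\begin{equation}\label{eq:pol}
u^*f=w(\ee)\cdot\big(w(u)^{-1}u^*h\big)(\bs).
\end{equation}
Hence $u^*h=w(u)h$ for all $u$ if and only if $f$ is invariant under $\OFU$. By \eqref{eq:quot}, this means that $f\in\OO^+(\widetilde W)$.
\end{proof}

Formula \eqref{eq:pol} holds just as well for any $u\in F^{\times,+}$, which now changes the polarisation ideal. So the isomorphism also respects the identifications between the spaces of forms for different $\fc$ in one narrow ideal class.

\section{Hecke operators}\label{s:hecke}

We now finish the proof of Theorem~\ref{thm:main}. Each operator of \cite[\S10]{BHW} comes from a correspondence that parametrises isogenies $\varphi:A\to A'$. The projection $\pi_1$ to $A$ is finite \'etale, the projection $\pi_2$ records $A'$, and $\varphi^\vee\lambda'\varphi=\lambda$ as quasi-isogenies.
\begin{itemize}
\item For $T_\fa$, with $\fa$ prime to $Np$, the kernel of $\varphi$ is any submodule isomorphic to $\OO_F/\fa$, and $D'=\varphi(D)$. Put $\varpi=1$.
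\item For $U_\fp$, with $1\leq n<\infty$, one chooses a submodule $E\supseteq D$ isomorphic to $\OO_F/\fp p^n$, and sets $A'=A/E[\fp]$ and $D'=E/E[\fp]$. At infinite level $E=D_\infty[\fp p^n]$. Put $\varpi=\varpi_\fp$. On $\Y_0$ one uses the recipe for $n=1$.
\end{itemize}
In both cases $\pi_2$ lifts to infinite level by the rule
\begin{equation}\label{eq:alpha}
\varphi^\vee\alpha'e_1=\alpha e_1,\qquad\varphi^\vee\alpha'e_2=\varpi\,\alpha e_2.
\end{equation}
The induced isogenies $\bar\varphi:\bar A\to\bar A'$ are those in the correspondences of \cite[\S8.5]{AIPb}. For $U_\fp$, this is because $E/D$ runs through the complements of the canonical subgroup in $\bar A[\fp]$.

In both theories the operator is $q^{-1}\operatorname{Tr}_{\pi_1}\circ\,\theta\circ\pi_2^*$. Here $q$ is the norm of $\fa$ or $\fp$, and $\theta$ maps the pullback of the sheaf by $\pi_2$ to its pullback by $\pi_1$. It is determined in the two theories by
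\[
(\theta f)(A,\alpha)=f(A',\alpha')\qquad\text{and}\qquad(\theta h)(\bar A,\bar\varphi^*\eta)=h(\bar A',\eta).
\]
The operators for $G$ are given by the same formulas on invariant sections.

\begin{prop}
The isomorphisms of Theorems~\ref{thm:geo} and~\ref{thm:arith} are Hecke-equivariant.
\end{prop}
\begin{proof}
Theorem~\ref{thm:geo} is functorial in $V$, so the isomorphisms commute with pullbacks and with finite \'etale traces. It remains to consider $\theta$. The first formula of \eqref{eq:alpha} and functoriality of $\HT$ give $\varphi^*\fs'=\fs$. Since $\psi'\varphi=\bar\varphi\psi$, we get $\bar\varphi^*\bs'=\bs$, and hence
\[
(\theta h)(\bs)=h(\bs')=\theta\big(h(\bs)\big).
\]
This settles the case of $G^*$. As $\varphi^\vee\lambda'\varphi=\lambda$, the map $\varphi^\vee$ preserves the pairings of \S\ref{s:var}. So \eqref{eq:alpha} gives $\ee'=\varpi\ee$, and therefore $w(\ee')=w(\ee)$. This settles the case of $G$.
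\end{proof}

\section{Invertibility of the integral sheaves}\label{s:inv}

In this section we prove Theorem~\ref{thm:inv}. By \eqref{eq:ev}, $\LL^\kappa$ is free of rank one \'etale locally, and we have to show that it is so analytically locally.

Let $\LL$ be any \'etale locally free $\OO^+$-module of rank one on a smooth rigid space. By \'etale descent \cite[Prop.~8.2.3]{FvdP}, $\LL[1/p]$ is an analytic line bundle. Consider its fibre over the completed residue field of a point $y$. Say that a vector in it has \emph{norm one} if it generates $\LL$ at a geometric point over $y$, and call $y$ \emph{good} if there is such a vector. We make two observations.
\begin{enumerate}
\item[(a)] If $y$ is good, then $\LL$ is free on an open neighbourhood of $y$. Indeed, approximate the vector by a local section of $\LL[1/p]$. The locus where this section has norm one is open on an \'etale cover, hence open, and the section generates $\LL$ there.
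\item[(b)] If $y$ becomes good after an extension of its residue field with the same value group, then $y$ is good. Indeed, any non-zero vector at $y$ can then be rescaled to have norm one.
\end{enumerate}

\subsection{Polydiscs in weight space}

\begin{prop}\label{p:disc}
Let $\U=\DD$ be a closed unit polydisc with origin $0$, and let $x\in\X(\epsilon)$. If $(x,0)$ is good for $\LL^\kappa$, then so is every point of $\X(\epsilon)\times\DD$ over $x$.
\end{prop}
\begin{proof}
Let $K$ be the completed residue field of $x$. Over $x$, the line bundle $\LL^\kappa[1/p]$ gives an invertible module over the Tate algebra $K\langle T\rangle$ of $\DD$. This ring is factorial, so the module has a generator $h$. Scale $h$ so that $h(0)$ has norm one.

Choose a geometric point $\eta\in\FF_m(C,C^+)$ over $x$. By \eqref{eq:ev}, evaluation at $\eta$ trivialises $\LL^\kappa$ on all of $\Spa(C,C^+)\times\DD$. It sends $h$ to a unit $u$ of $C\langle T\rangle$ with $u(0)\in(C^+)^\times$. But a unit of a Tate algebra has the form $u(0)(1+v)$ with $v$ topologically nilpotent \cite[\S5.1.3]{BGR}. So $h$ has norm one everywhere.
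\end{proof}

For the trivial weight, $\LL^\kappa=\OO^+$. So Prop.~\ref{p:disc} already deals with the component of weight space that contains it. If $\OO_p^\times$ has no $p$-torsion, for example if $p$ is odd and unramified, this is the only component on which $\epsilon_\kappa>0$. In the remaining cases we use the following lemma, adapted from the trace argument of \cite{AIPb,AIPc}.

\begin{lem}\label{l:finite}
Let $\chi:\OO_p^\times\to L^\times$ be a weight of finite order for which $\epsilon$ is admissible. Suppose that $|\chi-1|\leq|p|^\tau$ and $\epsilon\leq\tau/p^4$, where $0<\tau\leq1$. Then every point of $\X(\epsilon)$ is good for $\LL^\chi$.
\end{lem}
\begin{proof}
Being of finite order, $\chi$ is trivial on the identity component of $\TT_{m-1}$, so it factors through $(\OO_F/p^m)^\times$. Let $K$ be the completed residue field of the point, with its rank one absolute value. Let $\Sigma$ be the set of generators of $H_m^\vee(\overline K)$. It suffices to find a Galois-equivariant function $h:\Sigma\to\overline K$ with $h(aP)=\chi^{-1}(a)h(P)$ and $|h-1|<1$.

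The closure of $\Sigma$ in $H_m^\vee$ is finite flat over $\OO_K$, so its coordinate ring has an $\OO_K$-linear form $\ell$ with $\ell(1)=1$. Extend $\ell$ linearly to all functions $\xi:\Sigma\to\overline K$. For $j\leq m$, the different of $H_j^\vee$ is the Fitting ideal of $\omega_{H_j^\vee}$ \cite{Far10}, which is $\Hdg^{(p^j-1)/(p-1)}$ \cite[Cor.~A.2]{AIPc}. A function on $H_j^\vee(\overline K)$ with integral values lies in the inverse different, as its trace against any element of the coordinate ring is integral. Hence
\[
|\ell(\xi)|\leq|p|^{-p^j\epsilon}\max|\xi|\qquad\text{if $\xi$ factors through }H_j^\vee.
\]

Let $\chi_0=1$. For $1\leq j\leq m$, let $\chi_j$ be the function on $(\OO_F/p^j)^\times$ obtained by evaluating $\chi$ at chosen representatives, so that $\chi_m=\chi$. For $j\geq3$, a unit congruent to $1$ modulo $p^{j-1}$ is a $p^{j-3}$-th power. By \eqref{eq:power}, for all $j\geq1$ we therefore have
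\[
|\chi_j-\chi_{j-1}|\leq|p|^{\min(1,\,p^{j-3}\tau)}<|p|^{p^j\epsilon}.
\]
The last step uses $\epsilon\leq p^{-m-1}$ and $\epsilon\leq\tau/p^4$. Now put $h(P)=\ell\big(Q\mapsto\chi(Q/P)\big)$. This is Galois-equivariant and homogeneous. Writing $\chi=1+\sum_j(\chi_j-\chi_{j-1})$ gives $|h-1|<1$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Local generators of $\LL^\kappa$ pull back to local generators. By Theorem~\ref{thm:geo} and (a), the claim for $G^*$ and all $n$ follows once every point of $\X(\epsilon)\times\U$ is good.

Suppose that $\epsilon=0$. Points of the Igusa cover are good, since $\FF_m$ has local sections there. The group $H_m^\vee$ is \'etale over the valuation ring of each point, so this cover does not change value groups, and (b) applies.

Otherwise $\tau>0$. Let $k\geq0$ be least with $p^{-k}\leq\tau$, and write $\OO_p^\times=\mu\times\Z_p^g$ with $\mu$ finite. We may assume that $\U$ is connected. Then $\kappa|_\mu$ is a constant character $\chi$, which we extend trivially on $\Z_p^g$. Since $|\chi-1|\leq|p|^\tau<1$, it has $p$-power order and so takes values in $L$. The weight $\kappa$ factors through the closed polydisc $\DD$ of radius $|p|^{1/p^k}$ about $\chi$. By Lemma~\ref{l:adm}, $\epsilon$ is admissible for the universal character of $\DD$, so we may take $\U=\DD$. Points over the centre are good by Lemma~\ref{l:finite}, or trivially if $\chi=1$. By Prop.~\ref{p:disc}, all points are good.

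For $G$, the quotient map of the toroidal model by $\Delta$ is finite \'etale by hypothesis. So $\LL^\kappa$, with its twisted action, descends to an \'etale locally free $\OO^+$-module on $\X_G(\epsilon)\times\U$. By properness, the cover $\X(\epsilon)\times\U\to\X_G(\epsilon)\times\U$ extends to a finite \'etale cover of the valuation ring of each point. It therefore does not change value groups. By (b) and (a), $\LL^\kappa$ has $\Delta$-invariant generators locally on $\X_G(\epsilon)\times\U$. Their pullbacks generate $\omega^{\kappa,+}_{G,\AIP,n}$, and Theorem~\ref{thm:arith} finishes the proof.
\end{proof}

\begin{rmrk}\label{r:ex}
Some hypothesis on $\Delta$ is necessary. Take $F=\Q(\sqrt5)$, $N=5$, $p=13$ and $L=\mathbb C_p$. With brackets denoting Teichm\"uller characters, let $w(x)=[x]^7$ and $t(x)=[x]$, so that $\kappa=1$. The unit $u=((1+\sqrt5)/2)^5$ has norm $-1$ and is congruent to $3$ modulo $5$.

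Let $A_0$ be the elliptic curve with complex multiplication by $\Z[i]$, which is ordinary at $13$. The automorphism $ui$ of $A_0\otimes\OO_F$ fixes the $\mu_5$-structures on which $i$ acts by $2$, and it multiplies the polarisation by $u^2$. So $u^2$ has a fixed point on $\X(0)$. Since $w(u^2)=-1$, every section of $\omega^{\kappa,+}_{G,\AIP,0}$ vanishes there. A local generator would then vanish along a curve. This is impossible, because points with non-trivial stabiliser are isolated, and at any other point some local section is non-zero.
\end{rmrk}

\begin{thebibliography}{AIP16b}

\bibitem[AIP16a]{AIPa} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{On overconvergent Hilbert modular cusp forms}, Ast\'erisque \textbf{382} (2016).

\bibitem[AIP16b]{AIPb} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{The adic, cuspidal, Hilbert eigenvarieties}, Res. Math. Sci. \textbf{3} (2016).

\bibitem[AIP18]{AIPc} F.~Andreatta, A.~Iovita and V.~Pilloni, \emph{Le halo spectral}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

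\bibitem[BHW23]{BHW} C.~Birkbeck, B.~Heuer and C.~Williams, \emph{Overconvergent Hilbert modular forms via perfectoid modular varieties}, Ann. Inst. Fourier \textbf{73} (2023), 1709--1794. Numbering as in arXiv:1902.03985.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[BP21]{BP} G.~Boxer and V.~Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.

\bibitem[CS17]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[CHJ17]{CHJ} P.~Chojecki, D.~Hansen and C.~Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. \textbf{22} (2017).

\bibitem[DRW21]{DRW} H.~Diao, G.~Rosso and J.-F.~Wu, \emph{Perfectoid overconvergent Siegel modular forms and the overconvergent Eichler--Shimura morphism}, arXiv:2106.00094.

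\bibitem[Far10]{Far10} L.~Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}, J. Reine Angew. Math. \textbf{645} (2010).

\bibitem[Far11]{Far11} L.~Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[FvdP04]{FvdP} J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

\bibitem[Heu20]{Heuer} B.~Heuer, \emph{Line bundles on rigid spaces in the $v$-topology}, arXiv:2012.07918.

\bibitem[How20]{Howe} S.~Howe, \emph{Overconvergent modular forms are highest weight vectors in the Hodge--Tate weight zero part of completed cohomology}, arXiv:2008.08029.

\bibitem[RC21]{RC} J.~E.~Rodr\'iguez Camargo, \emph{$p$-adic Eichler--Shimura maps for the modular curve}, arXiv:2102.13099.

\bibitem[Sch15]{Sch15} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

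\bibitem[Sch17]{Sch17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[She17]{Shen} X.~Shen, \emph{Perfectoid Shimura varieties of abelian type}, Int. Math. Res. Not. (2017).

\bibitem[Zha26]{Zhao} R.~Zhao, \emph{Perfectoid unitary Shimura varieties and $p$-adic Eichler--Shimura map I}, arXiv:2602.22189.

\end{thebibliography}

\end{document}
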